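\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{\textbf{A short proof that weakly coupled dNLS solitons have no internal modes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pelinovsky and Sakovich proved that, for small coupling, the resolvent of the discrete nonlinear Schr\"odinger (dNLS) equation linearized at a simply connected soliton stays bounded in weighted spaces up to the continuous spectrum. We derive their theorem from a single Neumann series, which converges uniformly in the spectral parameter outside a small disk around the origin. The band edges need no separate treatment. The proof also covers multi-site solitons of the cubic equation, which the original theorem excludes.
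\end{abstract}

\section{Introduction}

The \emph{discrete nonlinear Schr\"odinger (dNLS) equation} describes chains of coupled nonlinear oscillators, such as arrays of optical waveguides \cite{Kev}. In the \emph{anti-continuum limit}, where the coupling constant $\epsilon$ vanishes, any $N$ sites can be excited while the others remain at rest. The method of MacKay \& Aubry \cite{MA} continues these states to \emph{discrete solitons} for small $\epsilon$.

At $\epsilon=0$, the linearization at such a state has only the frequencies $0$ and $\pm1$. The splitting of the zero frequency was described by Pelinovsky, Kevrekidis \& Frantzeskakis \cite{PKF}. The frequencies $\pm1$ widen into two bands of continuous spectrum, from which isolated eigenvalues, called \emph{internal modes}, might detach. Pelinovsky \& Sakovich \cite[Theorem~3]{PS} showed that this does not happen when the excited sites are consecutive, and that the resolvent is of size ${\cal O}(\epsilon^{-1})$ on the bands, edges included. Their result applies to the nonlinearity $|u|^{2p}u$ with integer $p\geq2$, and to $p=1$ if $N=1$.

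The proof in \cite{PS} starts from the Green function of the whole lattice, which is singular at the band edges. Most of the work goes into cancelling this singularity. It involves a $2N\times2N$ linear system, a determinant formula, the Jordan structure of the system at the edges, a Lyapunov--Schmidt reduction, and the matching of several regions of the spectral plane.

In this paper we start from the Green function of a half-line, which has no singularity to cancel. The idea that an excited site acts on the rest of the lattice as a Dirichlet boundary is not new. It appears in the work of Bambusi \cite{Bam} on breathers, and it is central to the work of Maeda \& Yoneda \cite{MY} on dNLS solitons, which is the closest to ours in method. Those papers prove asymptotic stability of one-site states for nonlinearities of high order. The uniform bound on the half-line Green function is also known: Krej\v{c}i\v{r}\'{\i}k, Laptev \& \v{S}tampach \cite[Section~5]{KLS} use it to exclude eigenvalues for small complex potentials.

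To apply these ideas to the full multi-site resolvent, we cut the lattice in one direction only. The excited sites still drive the two tails, but the tails do not act back. The resulting triangular operator is inverted explicitly, and in a suitable norm everything omitted from it is ${\cal O}(\epsilon)$. This proves the theorem of \cite{PS} for all $p\geq1$ and $N\geq1$, using only textbook functional analysis.

Section~2 introduces the solitons and their linearization. Section~3 inverts the triangular operator, and Section~4 states and proves the main theorem. Section~5, which is not needed for that proof, excludes internal modes when the excited sites are not consecutive.

\medskip\noindent
\textbf{Notations.} We write $|\cdot|$ for the maximum norm on $\C^2$ and for the induced matrix norm, and we set $\langle n\rangle=(1+n^2)^{1/2}$. The space $l^r_s$ consists of the sequences $\psi$ on $\Z$ with $\{\langle n\rangle^s|\psi_n|\}\in l^r$. Sequences may be $\C^2$-valued, so the same symbol stands for $l^r_s(\Z)\times l^r_s(\Z)$. The open disk $\{|\Omega|<\delta\}$ is denoted by $B_\delta(0)$. Constants $C$ may depend on $p$, $\delta$ and the excited sites, but never on $\epsilon$ or $\Omega$.

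\section{Background on discrete solitons}

Let $p\geq1$ be an integer and let $(\Delta u)_n=u_{n+1}-2u_n+u_{n-1}$. The dNLS equation
\[
i\dot u_n+\epsilon(\Delta u)_n+|u_n|^{2p}u_n=0,\qquad n\in\Z,
\]
has the solution $u_n=\phi_ne^{it}$ with real $\phi$ if
\begin{equation}\label{stationary}
\phi_n-\phi_n^{2p+1}-\epsilon(\Delta\phi)_n=0,\qquad n\in\Z.
\end{equation}
Fix disjoint finite sets $U_+,U_-\subset\Z$, and put $U=U_+\cup U_-$ and $N=|U|\geq1$. Let $\phi^{(0)}$ equal $\pm1$ on $U_\pm$ and $0$ elsewhere. As in \cite{PS}, the set $U$ is called \emph{simply connected} if it consists of consecutive integers. We need the standard existence result \cite{MA} in the following form.

\begin{proposition}\label{prop-soliton}
For small $\epsilon>0$, equation \eqref{stationary} has a unique real solution $\phi$ near $\phi^{(0)}$ in $l^2$, and
\begin{equation}\label{decay}
|\phi_n-\phi_n^{(0)}|\leq C\epsilon e^{-|n|},\qquad n\in\Z.
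\end{equation}
\end{proposition}

\begin{proof}
The left side of \eqref{stationary} is a smooth function of $(\phi,\epsilon)$, both in $l^2$ and in the smaller space with norm $\sup_ne^{|n|}|\phi_n|$. It vanishes at $(\phi^{(0)},0)$, where its derivative in $\phi$ is multiplication by $-2p$ on $U$ and by $1$ off $U$. The implicit function theorem therefore applies in both spaces, and uniqueness in $l^2$ shows that the two solutions agree.
\end{proof}

Substituting $u_n=e^{it}(\phi_n+a_ne^{-i\Omega t}+\bar b_ne^{i\bar\Omega t})$ and keeping the terms linear in $\psi_n=(a_n,b_n)^T$, we obtain $L\psi=\Omega\psi$, where
\begin{equation}\label{def-L}
L=\sigma(I-\epsilon\Delta)+\phi^{2p}M,\qquad
\sigma=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
M=\begin{bmatrix}-1-p&-p\\p&1+p\end{bmatrix}.
\end{equation}
The full resolvent studied in \cite{PS} is $R(\Omega)=(L-\Omega)^{-1}$. The two bands are
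\[
\Sigma=[-1-4\epsilon,-1]\cup[1,1+4\epsilon].
\]
At $\epsilon=0$, the operator $L$ acts as $\sigma$ at each site outside $U$. At each site of $U$ it acts as
\[
J=\sigma+M=p\begin{bmatrix}-1&-1\\1&1\end{bmatrix},\qquad J^2=0.
\]

\section{The resolvent of a triangular operator}

Let $0<\epsilon<1$. We compare $L$ with the operator
\begin{equation}\label{def-T}
(T\psi)_n=\begin{cases}
J\psi_n,&n\in U,\\
\sigma\bigl(\psi_n-\epsilon(\Delta\psi)_n\bigr),&n\notin U.
\end{cases}
\end{equation}
Here $\Delta$ is still the Laplacian on all of $\Z$, so the values of $\psi$ on $U$ enter the second line as boundary data. Let $d_n$ be the distance from $n$ to $U$, and let $X$ be the space $l^1_1$ with the equivalent norm
\[
\|F\|_X=\sum_{n\in U}|F_n|+\frac1\epsilon\sum_{n\notin U}d_n|F_n|.
\]
This norm satisfies
\begin{equation}\label{norms}
\|F\|_{l^2}\leq\|F\|_X\leq C\epsilon^{-1}\|F\|_{l^1_1}.
\end{equation}

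\begin{theorem}\label{thm-T}
Let $U$ be simply connected and let $\delta\in(0,1)$. For every $\Omega\notin B_\delta(0)\cup\Sigma$, the operator $T-\Omega$ has a bounded inverse $R_T(\Omega)$ on $l^2$, and
\begin{equation}\label{bound-T}
\|R_T(\Omega)\|_{X\to l^\infty}\leq C.
\end{equation}
For every $\Omega\in\Sigma$, the operators $R_T(\Omega\pm i\mu):X\to l^\infty_{-1}$ converge in norm as $\mu\downarrow0$.
\end{theorem}

The proof uses the Dirichlet Green function of the half-line (see \cite{KLS,MY}),
\begin{equation}\label{green}
G_{n,m}(q)=\frac{q^{|n-m|}-q^{n+m}}{q^{-1}-q}
=\sum_{j=1}^{\min(n,m)}q^{\,n+m+1-2j},\qquad n,m\geq1.
\end{equation}
This is a sum of at most $m$ monomials, whose degrees add up to $nm$. Hence
\begin{equation}\label{green-bounds}
|G_{n,m}(q)|\leq m,\qquad
|G_{n,m}(q)-G_{n,m}(\tilde q)|\leq nm\,|q-\tilde q|
\qquad\text{for }|q|,|\tilde q|\leq1.
\end{equation}

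\begin{lemma}\label{lem-half}
Let $0<|q|<1$, $x_0\in\C$ and $f\in l^2(\N)$. The equations
\[
(q+q^{-1})x_n-x_{n+1}-x_{n-1}=f_n,\qquad n\geq1,
\]
have exactly one square-summable solution, namely $x_n=q^nx_0+\sum_{m\geq1}G_{n,m}(q)f_m$.
\end{lemma}

\begin{proof}
The sequence $q^{|n-m|}/(q^{-1}-q)$ solves the equations with $f_n=\delta_{n,m}$. The second term of the fraction in \eqref{green} solves the homogeneous equations and cancels the first term at $n=0$. Thus the formula gives a solution. It lies in $l^2$ by Young's inequality, since $|G_{n,m}(q)|\leq2|q|^{|n-m|}/|q^{-1}-q|$. Two solutions differ by a multiple of $q^{-n}-q^n$, which is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-T}]
We solve $(T-\Omega)\psi=F$ for $F\in l^2$. Since $J^2=0$, the equations on $U$ are equivalent to
\begin{equation}\label{core}
\psi_n=-(\Omega^{-1}I+\Omega^{-2}J)F_n,\qquad n\in U.
\end{equation}
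The other equations, multiplied by $\epsilon^{-1}\sigma$, read
\begin{equation}\label{tail-eq}
\Bigl(2I+\frac{I-\Omega\sigma}{\epsilon}\Bigr)\psi_n-\psi_{n+1}-\psi_{n-1}
=\frac1\epsilon\,\sigma F_n,\qquad n\notin U.
\end{equation}
The matrix in parentheses is diagonal, and $\Omega\notin\Sigma$ means that neither diagonal entry lies in $[-2,2]$. The Joukowski map $q\mapsto q+q^{-1}$ takes $\{0<|q|<1\}$ conformally onto $\C\setminus[-2,2]$. So the matrix equals $Q+Q^{-1}$ for a unique $Q=Q(\Omega)={\rm diag}(q_1,q_2)$ with $0<|q_1|,|q_2|<1$.

Since $U$ is simply connected, its complement consists of two half-lines. On the right one, with $k=\max U$, Lemma~\ref{lem-half} gives the unique $l^2$ solution
\begin{equation}\label{tail}
\psi_{k+n}=Q^n\psi_k+\frac1\epsilon\sum_{m\geq1}G_{n,m}(Q)\,\sigma F_{k+m},\qquad n\geq1.
\end{equation}
On the left one, the same formula holds with $k=\min U$ and the indices $k-n$, $k-m$. Thus the bounded operator $T-\Omega$ is a bijection of $l^2$, and so it has a bounded inverse. Formulas \eqref{core} and \eqref{tail} give \eqref{bound-T}, because $|\Omega|\geq\delta$, $|Q^n|\leq1$ and $|G_{n,m}(Q)|\leq m$.

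Now subtract these formulas at two points $\Omega,\tilde\Omega\notin B_\delta(0)\cup\Sigma$. By \eqref{green-bounds} and $|q^n-\tilde q^{\,n}|\leq n|q-\tilde q|$,
\[
\|R_T(\Omega)-R_T(\tilde\Omega)\|_{X\to l^\infty_{-1}}
\leq C\bigl(|\Omega-\tilde\Omega|+|Q(\Omega)-Q(\tilde\Omega)|\bigr).
\]
At each point $2\cos\theta$ with $\theta\in[0,\pi]$, the inverse Joukowski map has the limit $e^{-i\theta}$ from above and $e^{i\theta}$ from below. Hence $Q(\Omega\pm i\mu)$ converges as $\mu\downarrow0$ for every $\Omega\in\Sigma$, and so does $R_T(\Omega\pm i\mu)$.
\end{proof}

\section{A Neumann series for the full resolvent}

We can now prove the main result. For $p\geq2$, it contains Theorem~3 of \cite{PS}.

\begin{theorem}\label{thm-main}
Let $U$ be simply connected, let $p\geq1$ be an integer, and let $\delta\in(0,1)$. There are $\epsilon_0>0$ and $C>0$ such that the following statements hold for all $\epsilon\in(0,\epsilon_0)$.
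\begin{enumerate}
\item[(a)] For every $\Omega\notin B_\delta(0)\cup\Sigma$, the resolvent $R(\Omega)$ exists as a bounded operator on $l^2$.
\item[(b)] For every $\Omega\in\Sigma$, the limits $R^\pm(\Omega)=\lim_{\mu\downarrow0}R(\Omega\pm i\mu)$ exist in the norm of operators from $l^1_1$ to $l^\infty_{-1}$, and
\[
\|R^\pm(\Omega)\|_{l^1_1\to l^\infty}\leq C\epsilon^{-1}.
\]
\item[(c)] In $B_\delta(0)$, the resolvent is meromorphic and has exactly $2N$ poles, each counted with its algebraic multiplicity as an eigenvalue of $L$.
\end{enumerate}
\end{theorem}

We first estimate the difference $W=L-T$. Here $U$ need not be simply connected.

\begin{lemma}\label{lem-W}
For small $\epsilon>0$, we have $\|W\|_{l^\infty_{-1}\to X}\leq C\epsilon$.
\end{lemma}

\begin{proof}
By \eqref{def-L} and \eqref{def-T},
\[
(W\psi)_n=\begin{cases}
-\epsilon\sigma(\Delta\psi)_n+(\phi_n^{2p}-1)M\psi_n,&n\in U,\\
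\phi_n^{2p}M\psi_n,&n\notin U.
\end{cases}
\]
If $|\psi_n|\leq\langle n\rangle$ for all $n$, then \eqref{decay} and $p\geq1$ give
\[
\|W\psi\|_X\leq C\epsilon+C\epsilon^{2p-1}\sum_{n\notin U}d_n\langle n\rangle e^{-2p|n|}\leq C\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(a) For $\Omega\notin B_\delta(0)\cup\Sigma$, put $K(\Omega)=WR_T(\Omega)$, so that
\[
L-\Omega=(I+K(\Omega))(T-\Omega)\qquad\text{on }l^2.
\]
By \eqref{bound-T} and Lemma~\ref{lem-W}, we can choose $\epsilon_0$ independently of $\Omega$ so that
\begin{equation}\label{small}
\|K(\Omega)\|_{X\to X}\leq C\epsilon\leq\tfrac12.
\end{equation}
Since $l^2\subset l^\infty_{-1}$, Lemma~\ref{lem-W} also shows that $K=K(\Omega)$ maps $l^2$ boundedly into $X$. By \eqref{norms} and \eqref{small},
\[
\|K^{j+1}\|_{l^2\to l^2}\leq2^{-j}\|K\|_{l^2\to X},\qquad j\geq0.
\]
The series $\sum_{j\geq0}(-K)^j$ therefore converges in operator norm on both $X$ and $l^2$, and it inverts $I+K$ on both. Thus $L-\Omega$ has the bounded inverse
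\begin{equation}\label{full}
R(\Omega)=R_T(\Omega)(I+K(\Omega))^{-1}.
\end{equation}

(b) By \eqref{full}, \eqref{bound-T}, \eqref{small} and \eqref{norms},
\begin{equation}\label{uniform}
\|R(\Omega)F\|_{l^\infty}\leq C\|F\|_X\leq C\epsilon^{-1}\|F\|_{l^1_1},
\qquad\Omega\notin B_\delta(0)\cup\Sigma.
\end{equation}
Now let $\Omega\in\Sigma$ and $\mu\downarrow0$. By Theorem~\ref{thm-T} and Lemma~\ref{lem-W}, $K(\Omega\pm i\mu)$ converges in operator norm on $X$. By \eqref{small}, so does $(I+K(\Omega\pm i\mu))^{-1}$. Formula \eqref{full} then shows that $R(\Omega\pm i\mu):X\to l^\infty_{-1}$ converges in norm. In particular, $R(\Omega\pm i\mu)F$ converges at every site, so the bound \eqref{uniform} passes to the limit.

(c) Let $D$ be the operator $L$ at $\epsilon=0$. It is the direct sum of $N$ copies of the nilpotent matrix $J$ and infinitely many copies of $\sigma$. Its spectrum is $\{0,1,-1\}$, and its Riesz projection $P_0$ at $0$ has rank $2N$. By \eqref{decay}, $\|L-D\|_{l^2\to l^2}\leq C\epsilon$. Hence $R(\Omega)\to(D-\Omega)^{-1}$ uniformly on the circle $|\Omega|=\delta$ as $\epsilon\to0$, and
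\[
P_\epsilon=-\frac1{2\pi i}\oint_{|\Omega|=\delta}R(\Omega)\,d\Omega
\]
converges to $P_0$ in norm. Projections at distance less than one have the same rank, so $P_\epsilon$ has rank $2N$ for small $\epsilon$. When a Riesz projection has finite rank, the enclosed spectrum consists of poles of the resolvent, whose algebraic multiplicities add up to that rank \cite[Sections III.6.4--III.6.5]{Kato}. This proves (c).
\end{proof}

\begin{remark}
At interior points of $\Sigma$, the limits in (b) also exist in the usual sense of the limiting absorption principle, that is, in norm from $l^2_s$ to $l^2_{-s}$ for every $s>\frac12$. It suffices to consider $s\leq1$. At such points $q_1$ and $q_2$ stay away from $\pm1$, so the fraction in \eqref{green} shows that the matrix entries of $R_T(\Omega\pm i\mu)$ are bounded uniformly in the two sites and in small $\mu$. By dominated convergence, $R_T(\Omega\pm i\mu):l^2_s\to l^2_{-s}$ converges in the Hilbert--Schmidt norm. The claim follows from the identity $R=R_T-R_T(I+K)^{-1}WR_T$ and the inclusions $l^2_{-s}\subset l^\infty_{-1}$ and $X\subset l^2_s$.
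\end{remark}

\section{A complement on non-simply-connected solitons}

Simple connectedness was used only to ensure that $\Z\setminus U$ has no finite component. A finite component with $m-1$ sites gives $T$ the Dirichlet eigenvalues $\pm(1+2\epsilon-2\epsilon\cos(\pi j/m))$, $1\leq j\leq m-1$. These are the exceptional points found for two-site solitons in \cite[Section~5]{PS}, and we make no claim about the resolvent near them. They lie inside the bands, however, and internal modes can still be excluded.

\begin{proposition}
Let $U$ be any nonempty finite set, let $p\geq1$ be an integer, and let $\delta\in(0,1)$. For small $\epsilon>0$, the operator $L$ has no real eigenvalues outside $B_\delta(0)\cup\Sigma$.
\end{proposition}

\begin{proof}
Suppose that $\Omega$ is such an eigenvalue, with eigenvector $\psi\in l^2$ normalized by $\|\psi\|_{l^\infty}=1$. Then $(T-\Omega)\psi=F$ with $F=-W\psi$, and $\|F\|_X\leq C\epsilon$ by Lemma~\ref{lem-W}. Formula \eqref{core} gives $|\psi_n|\leq C\epsilon$ on $U$. Hence, for small $\epsilon$, the modulus $x_n$ of one component of $\psi_n$ attains its maximum $1$ at a site $k\notin U$. Let $j$ be a site of $U$ nearest to $k$. By symmetry we may assume $j<k$, so that $d_m=m-j$ for $j<m\leq k$.

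The diagonal entries of the matrix in \eqref{tail-eq} are real and lie outside $[-2,2]$. Therefore
\[
x_m-x_{m-1}\leq x_{m+1}-x_m+\epsilon^{-1}|F_m|,\qquad j<m\leq k.
\]
Since $x_{k+1}\leq x_k$, it follows that $x_n-x_{n-1}\leq\epsilon^{-1}\sum_{m=n}^k|F_m|$ for $j<n\leq k$. Summing over $n$, we obtain
\[
1=x_k\leq x_j+\frac1\epsilon\sum_{m=j+1}^kd_m|F_m|\leq x_j+\|F\|_X\leq C\epsilon,
\]
which is impossible for small $\epsilon$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bam} D.~Bambusi, Asymptotic stability of breathers in some Hamiltonian networks of weakly coupled oscillators, \emph{Comm. Math. Phys.} \textbf{324} (2013), 515--547; arXiv:1209.1012.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{Kev} P.~G.~Kevrekidis, \emph{The Discrete Nonlinear Schr\"odinger Equation}, Springer, Berlin, 2009.

\bibitem{KLS} D.~Krej\v{c}i\v{r}\'{\i}k, A.~Laptev and F.~\v{S}tampach, Spectral enclosures and stability for non-self-adjoint discrete Schr\"odinger operators on the half-line, \emph{Bull. London Math. Soc.} \textbf{54} (2022), 2379--2403; arXiv:2111.08265.

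\bibitem{MA} R.~S.~MacKay and S.~Aubry, Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators, \emph{Nonlinearity} \textbf{7} (1994), 1623--1643.

\bibitem{MY} M.~Maeda and M.~Yoneda, Asymptotic stability of soliton for discrete nonlinear Schr\"odinger equation on one-dimensional lattice, arXiv:2112.00998 (2021).

\bibitem{PKF} D.~E.~Pelinovsky, P.~G.~Kevrekidis and D.~J.~Frantzeskakis, Stability of discrete solitons in nonlinear Schr\"odinger lattices, \emph{Physica D} \textbf{212} (2005), 1--19.

\bibitem{PS} D.~Pelinovsky and A.~Sakovich, Internal modes of discrete solitons near the anti-continuum limit of the dNLS equation, \emph{Physica D} \textbf{240} (2011), 265--281; arXiv:1005.5087. Theorem and section numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
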